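\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\bO}{\overline{\mathcal O}}
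\newcommand{\bN}{\overline{\mathcal N}}
\newcommand{\bP}{\overline{\mathcal P}}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fS}{\mathfrak S}
\newcommand{\g}{\mathfrak g}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\one}{\mathbf 1}
\newcommand{\gvf}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\pl}{\partial}

\begin{document}

\title[Batalin-Vilkoviski\u\i\ models for higher brackets]{Batalin-Vilkoviski\u\i\ models for the higher brackets on negative cyclic homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A negative cyclic cycle of a cyclic opposite module over an operad with multiplication determines a dg Lie algebra. Assuming Poincar\'e duality, de Thanhoffer de V\"olcsey-Van den Bergh and Fiorenza-Kowalzig identified the bracket on its cohomology with a string topology bracket. We lift this to the level of chains and remove the duality assumption. In characteristic zero, the dg Lie algebra is always quasi-isomorphic to $(V[[u]],\pl+u\Delta)$ for a strict dg Batalin-Vilkoviski\u\i\ algebra $V$. This algebra comes with an $E_2$-morphism to the cochains of the operad, which is an equivalence exactly when duality holds. In particular, the deformations of any Calabi-Yau algebra are governed by a quantum master equation. We also show that the chain level statement is false for abstract homotopy Cartan-Gerstenhaber calculi.
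\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Aims and objectives}

A volume form on a smooth affine variety turns its polyvector fields $T_{\rm poly}$ into a Batalin-Vilkoviski\u\i\ (BV) algebra, with the divergence as BV operator. The noncommutative counterpart of this datum is a Calabi-Yau algebra $\Lambda$ with its fundamental negative cyclic cycle $\zeta$. De Thanhoffer de V\"olcsey and Van den Bergh \cite{TV} showed that the deformations of $(\Lambda,\zeta)$ are controlled by a dg Lie algebra $\fD_\zeta$, the semidirect product of Hochschild cochains and negative cyclic chains twisted by $\zeta$. They proved that its cohomology is negative cyclic homology, with the bracket
\begin{equation}\label{string}
\{z,w\}=\pm\,\beta(\pi z\smallsmile\pi w),
\end{equation}
where $\pi$ and $\beta$ come from Connes' exact sequence. For \emph{commutative} $\Lambda$ they obtained much more, namely a quasi-isomorphism of dg Lie algebras
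\begin{equation}\label{commutative}
\fD_\zeta\simeq(T_{\rm poly}[[u]],-u\,\mathrm{div}).
\end{equation}

Fiorenza and Kowalzig \cite[Thm.~A]{FK} extended \eqref{string} to all homotopy Cartan-Gerstenhaber calculi with Poincar\'e duality. Their main source of such calculi is a cyclic opposite module $\cN$ over an operad with multiplication $\cO$ \cite[Cor.~C]{FK}, a setting from \cite{Ko} that also covers Hopf algebroids. From the same data they constructed a second bracket, of the type considered by Chas-Sullivan \cite{CS} and Menichi \cite{Me}. Chen, Eshmatov and Liu \cite{CEL} then showed for Calabi-Yau algebras that \eqref{string} is part of a gravity algebra. These are statements about (co)homology groups. They do not determine the homotopy type of $\fD_\zeta$, on which the deformation theory depends.

On the level of chains, the framed little discs act on the cochains of any \emph{cyclic} operad with multiplication \cite{Ka,BB,Wa}. For Calabi-Yau categories, Brav and Rozenblyum \cite{BR} constructed a framed $E_2$-structure on Hochschild cochains, over very general coefficients, and deduced a gravity structure on cyclic chains; see also \cite{KTV}. Their guiding idea, from which we have profited, is that a framed $E_2$-algebra amounts to a calculus together with a nondegenerate invariant vector. We are not aware of a comparison between these structures and $\fD_\zeta$, nor of chain level results of this kind for opposite modules or for degenerate $\zeta$.

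Here we prove the analogue of \eqref{commutative} for \emph{every} triple $(\cO,\cN,\zeta)$. The starting point is that any operad $\cO$ has a cofree cyclic operad $R\cO$, a construction which in the symmetric case goes back to Templeton and is described in \cite{DH}. We observe that the dual of $\cN$ is a square-zero ideal in a cyclic operad $R\cO\oplus\cN^*$. The results on cyclic operads then apply, and formality of the framed little discs \cite{Se,GS} makes the outcome strict. The main issue is not to lose track of $\fD_\zeta$ along the way. This is achieved by a degree estimate for operations on cyclically invariant cochains, together with a rigidity property of the Lie operad inside the BV operad. The cycle $\zeta$ enters only afterwards, as a twist, and this is why it need not be nondegenerate.

\subsection{Main results}

We work over a field of characteristic zero, and Lie brackets have degree $-1$. The notation is explained in \S\ref{prelim}. The central result is Theorem \ref{main}:

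\begin{mainthm}\label{A}
Let $\cO$ be an operad with multiplication, $\cN$ a cyclic unital opposite $\cO$-module, and $\zeta=\zeta_0+u\zeta_1+\cdots$ any negative cyclic $d$-cycle of $\cN$. There exist a unital dg BV algebra $(V,\pl,\Delta)$ and a morphism $\Phi\colon V\to\bO$ in the homotopy category of $E_2$-algebras such that
\[
\fD_\zeta\simeq(V[[u]],\pl+u\Delta)
\]
as dg Lie algebras over $\bO$. The morphism $\Phi$ is invertible if and only if the cap product with $\zeta_0$ is an isomorphism $H^\bullet(\cO)\to H_{d-\bullet}(\cN)$. In this case, the mixed complex $V$ is equivalent to $(\bN,b,-B)$ shifted by $d$.
\end{mainthm}

For arbitrary $\zeta$, the cohomology of $V$ is computed by the exact sequence \eqref{les}. The theorem also holds for dg operads and modules, and hence for dg categories (Theorem \ref{dg}). For Calabi-Yau algebras, the existence of a framed $E_2$-structure on $\bO$ is known from \cite{BR}, and the new statement is the description of $\fD_\zeta$.

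Formula \eqref{string} now follows without any duality, and lifts to chains along with its higher analogues (Theorem \ref{gravity}):

\begin{mainthm}
For any $\zeta$, the bracket on $H^\bullet(\fD_\zeta)$ is $\{z,w\}=(-1)^{|z|}\beta(\pi z\cdot\pi w)$, where $\pi$, $\beta$ and the product are those of $V$. Moreover, $\fD_\zeta$ is quasi-isomorphic to the Lie algebra underlying a dg gravity algebra, whose operations induce $\beta(\pi z_1\cdots\pi z_n)$ on cohomology.
\end{mainthm}

The two brackets of \cite[Thms.~A \& D]{FK} turn out to belong to a single fibre sequence (Theorem \ref{fibre}):

\begin{mainthm}
There is a homotopy fibre sequence of dg Lie algebras $\fS\to\fD_\zeta\to V((u))$. The last term is homotopy abelian and computes the periodic cyclic homology of $\cN$. The bracket on $H^\bullet(\fS)$ is the Chas-Sullivan-Menichi bracket of $V$. Under Poincar\'e duality, $H^\bullet(\fS)$ is the shifted cyclic homology of $\cN$.
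\end{mainthm}

This yields an operadic version (Corollary \ref{btt}) of the Bogomolov-Tian-Todorov theorem, which for Calabi-Yau categories is the subject of \cite{KKP,Iw}:

\begin{maincor}
If Poincar\'e duality holds and $HC^-_\bullet(\cN)\to H_\bullet(\cN)$ is surjective, then $\fD_\zeta$ and $\bO$ are homotopy abelian dg Lie algebras.
\end{maincor}

One may ask whether Theorem \ref{A} extends to the abstract calculi for which \eqref{string} is proven in \cite{FK}. It does not (Theorem \ref{counter}):

\begin{mainthm}
There is a finite dimensional homotopy Cartan-Gerstenhaber calculus with Poincar\'e duality whose dg Lie algebra is not quasi-isomorphic to $V[[u]]$ for any dg BV algebra $V$ modelling its mixed complex.
\end{mainthm}

The algebra $V$ depends on choices, among them a formality morphism. We make no uniqueness claim, and we do not compare $V$ with the framed $E_2$-algebra of \cite{BR}.

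\section{Preliminaries}\label{prelim}

This section fixes our conventions and introduces $\fD_\zeta$. The operadic notation, as well as the three external theorems on which the construction relies, can be found in Appendix \ref{basics}.

\subsection{Mixed complexes and Batalin-Vilkoviski\u\i\ algebras}

Let $\K$ be a field of characteristic zero. Complexes are cohomologically graded, and commutators are graded. For a variable $u$ of degree $2$, put $X[[u]]^n=\prod_{j\ge0}X^{n-2j}u^j$ and $X((u))=X[[u]][u^{-1}]$.

A \emph{mixed complex} is a complex $(X,\pl)$ with an operator $\Delta$ of degree $-1$ such that $\Delta^2=[\pl,\Delta]=0$. Then $X[[u]]$ has the differential $\pl_u=\pl+u\Delta$ and contains $X^\Delta:=\ker\Delta\subseteq X$ as a subcomplex. Connes' exact sequence reads
\begin{equation}\label{connes}
\cdots\to H^{n-2}(X[[u]])\xrightarrow{u}H^n(X[[u]])\xrightarrow{\pi}H^n(X)\xrightarrow{\beta}H^{n-1}(X[[u]])\to\cdots.
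\end{equation}
Here $\pi$ sets $u=0$, and $\beta[x_0]=[u^{-1}\pl_ux]$ for any series $x$ with constant term $x_0$. Thus $\pi\beta=\Delta$.

Consider complexes of the form $X[[u]]$ with any $u$-linear differential. By completeness, a $u$-linear chain map between them is a quasi-isomorphism if it is one modulo $u$. We call two mixed complexes \emph{equivalent} if their complexes of power series are joined by a zigzag of such maps.

To avoid shifts, a \emph{dg Lie algebra} will be a complex $X$ with a bracket of degree $-1$ that makes $X[1]$ a dg Lie algebra in the usual sense. The only exceptions are \S\ref{abstract} and Appendix \ref{rigidproof}. We mostly use the graded symmetric operation
\[
\ell(x,y):=(-1)^{|x|}\{x,y\},\qquad \pl\ell(x,y)=-\ell(\pl x,y)-(-1)^{|x|}\ell(x,\pl y).
\]
Accordingly, an \emph{$L_\infty$-algebra} has graded symmetric operations $\ell_n$ of degree $3-2n$ with
\begin{equation}\label{linf}
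\sum\pm\,\ell_{n-i+1}\big(\ell_i(x_{\sigma(1)},\dots,x_{\sigma(i)}),x_{\sigma(i+1)},\dots,x_{\sigma(n)}\big)=0,
\end{equation}
summed over $i$ and over unshuffles, with Koszul signs. Maurer-Cartan elements have degree $2$.

\begin{rem}\label{gauge}
Let $\zeta$ and $\zeta+\pl\eta$ be cocycles of degree $2$, with $\zeta$ and $\eta$ in an abelian dg ideal of a dg Lie algebra. Then $\id+\ell(\eta,\cdot)$ preserves the bracket and intertwines $\pl+\ell(\zeta,\cdot)$ with $\pl+\ell(\zeta+\pl\eta,\cdot)$. The two twisted dg Lie algebras are therefore isomorphic, by a map which is the identity modulo the ideal.
\end{rem}

A \emph{dg BV algebra} is a graded commutative dg algebra $(X,\pl)$, not necessarily unital, with an operator $\Delta$ making it a mixed complex, such that
\begin{equation}\label{bv}
\ell(x,y):=\Delta(xy)-\Delta(x)y-(-1)^{|x|}x\Delta(y)
\end{equation}
is a derivation in $y$. The corresponding operad is denoted by $\BV$. With this bracket, $X$, $X^\Delta$, $X[[u]]$ and $X((u))$ are dg Lie algebras, and
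\begin{equation}\label{bvu}
\pl_u(xy)=(\pl_ux)y+(-1)^{|x|}x\,\pl_uy+u\,\ell(x,y).
\end{equation}
The next lemma imitates the comparison of the Weil and Cartan models in equivariant cohomology.

\begin{lemma}\label{weil}
Let $X$ be a dg BV algebra. For $|v|=2$ and $|\theta|=1$, put $X^\natural=X[[v]]\oplus\theta X[[v]]$ with
\[
\pl(x+\theta y)=\pl x+vy-\theta\pl y,\qquad\Delta(x+\theta y)=\Delta x-y-\theta\Delta y.
\]
Then $X\to X^\natural$ is a quasi-isomorphism of dg BV algebras, and $(X^\natural)^\Delta\to X^\natural[[u]]$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The algebra $X^\natural$ is the completed tensor product of $X$ with the dg BV algebra $\K[v,\theta]$, where $\pl=v\,\pl/\pl\theta$ and $\Delta=-\pl/\pl\theta$. The quotient $X^\natural/X$ is the cone of the bijection $v\colon X[[v]]\to vX[[v]]$, so it is acyclic. As $\pl_u(x+\theta y)=\pl_ux+(v-u)y-\theta\pl_uy$, the substitution $v\mapsto u$, $\theta\mapsto0$ is a chain map $X^\natural[[u]]\to X[[u]]$. It is left inverse to a quasi-isomorphism, and hence is one itself. It restricts to a bijection on $(X^\natural)^\Delta=\{x+\theta\Delta x\mid x\in X[[v]]\}$.
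\end{proof}

\subsection{The Lie algebra of a negative cyclic cycle}

Let $(\cO,\mu,e)$ be an operad with multiplication.

\begin{dfn}[\cite{Ko}]
A \emph{cyclic unital opposite $\cO$-module} is a sequence of vector spaces $\cN(n)$, $n\ge0$, with maps $t\colon\cN(n)\to\cN(n)$ and $\bullet_i\colon\cO(p)\otimes\cN(n)\to\cN(n-p+1)$ for $0\le i\le n-p+1$. For $\gvf\in\cO(p)$, $\psi\in\cO(q)$ and $x\in\cN(n)$, one requires $\one\bullet_ix=x$ and
\begin{gather}
\gvf\bullet_i(\psi\bullet_jx)=
\begin{cases}
\psi\bullet_j(\gvf\bullet_{i+q-1}x)&\text{if }j<i,\\
(\gvf\circ_{j-i+1}\psi)\bullet_ix&\text{if }i\le j<i+p,\\
\psi\bullet_{j-p+1}(\gvf\bullet_ix)&\text{if }i+p\le j,
\end{cases}\label{opp}\\
t(\gvf\bullet_ix)=\gvf\bullet_{i+1}tx\quad(0\le i\le n-p),\qquad t^{n+1}x=x.\label{cyc}
\end{gather}
\end{dfn}

Let $\bN$ be the quotient of $\cN$ by the images of the degeneracies $e\bullet_i$, $i\ge1$. For $\gvf\in\bO(p)$, the following operators are defined on $x\in\bN(n)$:
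\begin{gather*}
L_\gvf x=\sum_{i=1}^{n-p+1}(-1)^{(p-1)i}\gvf\bullet_ix+\sum_{j=0}^{p-1}(-1)^{nj}\gvf\bullet_0t^jx,\\
\gvf\smallfrown x=(\mu\circ_2\gvf)\bullet_0x,\qquad Bx=\sum_{j=0}^n(-1)^{nj}e\bullet_0t^jx.
\end{gather*}
Terms of negative arity are zero. The formula for $L_\mu$ gives the simplicial boundary $b$. Our $L_\gvf$ is $(-1)^{p-1}$ times that of \cite{Ko,FK}, so that $L_\mu$ is $b$ rather than $-b$. By \cite{Ko}, one has $b^2=B^2=[b,B]=0$ and
\[
[L_\gvf,L_\psi]=L_{\{\gvf,\psi\}},\qquad[b,L_\gvf]=L_{\delta\gvf},\qquad[B,L_\gvf]=0.
\]

Fix $d\in\Z$, and regrade $\bN$ in two ways, without changing any operator:
\[
N^k:=\bN(d-k),\qquad M^k:=N^{k-2}.
\]
Then $H^k(N[[u]],b+uB)=HC^-_{d-k}(\cN)$. A \emph{negative cyclic $d$-cycle} is a cocycle $\zeta=\sum_j u^j\zeta_j$ of degree $0$ in $N[[u]]$, or equivalently of degree $2$ in $M[[u]]$.

\begin{dfn}
The dg Lie algebra $\fD_\zeta$ is $\bO\oplus M[[u]]$, with the Gerstenhaber bracket on $\bO$, with $\{\gvf,x\}=L_\gvf x$ and $\{x,y\}=0$ for $x,y\in M[[u]]$, and with the differential
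\[
(\gvf,x)\mapsto\big(\delta\gvf,\ (b+uB)x+\ell(\zeta,\gvf)\big),\qquad\ell(\zeta,\gvf)=(-1)^{|\gvf|}L_\gvf\zeta.
\]
We call $\zeta$ \emph{nondegenerate} if $\gvf\mapsto\gvf\smallfrown\zeta_0$ is an isomorphism $H^k(\cO)\to H_{d-k}(\cN)$ for all $k\in\Z$.
\end{dfn}

Up to the shift and the sign conventions, this is the twisted semidirect product of \cite[\S8]{TV} and \cite[\S4]{FK}. If a $b$-cycle $\zeta_0$ induces Poincar\'e duality, then $H_n(\cN)=0$ for $n>d$. The equations $b\zeta_{j+1}=-B\zeta_j$ can then be solved successively, so $\zeta_0$ extends to a nondegenerate $\zeta$.

\section{Cyclic operads arising from opposite modules}\label{cyclic}

In this section, we build a cyclic operad out of $\cO$ and $\cN$ and locate the ingredients of $\fD_\zeta$ in its cochain complex. We use the description of cyclic operads by planar trees from \S\ref{basicsone}.

\subsection{The construction}

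Put
\[
R\cO(p):=\cO(p)^{\Z/(p+1)},\qquad(\tau a)_j:=a_{j+1},\qquad\eps(a):=a_0.
\]
We picture $a\in R\cO(p)$ as a vertex with $p+1$ legs. Its component $a_j$ is an operation with output at leg $j$ and inputs at the legs $j+1,\dots,j+p$, in this order. For $\xi$ in the linear dual $\cN^*(q)$ of $\cN(q)$ and for $\gvf\in\cO$, put
\[
\langle\xi\circ_i\gvf,x\rangle:=\langle\xi,\gvf\bullet_ix\rangle\quad(0\le i\le q),\qquad\langle\tau\xi,x\rangle:=\langle\xi,tx\rangle.
\]

\begin{prop}\label{operad}
The sum $R\cO\oplus\cN^*$ is a cyclic operad with identity $(\one,\one)$, multiplication $(\mu,\mu,\mu)$ and unit $e$. It contains $R\cO$ as a cyclic suboperad and $\cN^*$ as a square-zero ideal, and $\eps\colon R\cO\to\cO$ is a morphism of operads with multiplication. For $a\in R\cO(p)$ and $\xi\in\cN^*$,
\begin{equation}\label{mixed}
\xi\circ_ia=\xi\circ_ia_0,\qquad a\circ_i\xi=\tau^{p-i}(\xi\circ_0a_i).
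\end{equation}
\end{prop}

\begin{proof}
Transposing \eqref{cyc} gives $\tau^{q+1}\xi=\xi$ and $\xi\circ_i\gvf=\tau^{-i}(\tau^i\xi\circ_0\gvf)$ for $0\le i\le q$. Hence grafting the output of $\gvf$ onto a leg of $\xi$ does not depend on which leg is numbered $0$. By \eqref{opp}, graftings at different legs commute, and two graftings on top of each other amount to grafting the composite in $\cO$.

Consider now a planar tree with at least one free leg, whose vertices are labelled in $R\cO$ or in $\cN^*$. We define its value in three cases.
\begin{enumerate}
\item If all labels are in $R\cO$, the value is in $R\cO$. To get its component at a free leg, orient all edges towards this leg, take at each vertex the component at the outgoing leg, and compose in $\cO$.
\item If exactly one label $\xi$ is in $\cN^*$, the value is in $\cN^*$. Orient all edges towards $\xi$, take components in the same way, and graft them onto $\xi$.
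\item If two or more labels are in $\cN^*$, the value is zero.
\end{enumerate}
These rules do not refer to a numbering of the legs. The trees with two vertices define the compositions, and in case (ii) they give \eqref{mixed}. For the second formula, note that leg $0$ of $a$ is input number $p+1-i$ of $a_i$, and hence leg $p-i$ of $\xi\circ_0a_i$.

Suppose that a subtree with two vertices is replaced by a single vertex labelled with its value. Any of the above orientations restricts on the subtree to the orientation that computes the selected component of the new label, or the new label itself if the subtree contains $\xi$. By associativity in $\cO$ and the first paragraph, the value of the whole tree is unchanged. This proves the axioms of a cyclic operad.

Finally, $(\one,\one)$ is an identity by unitality of $\cO$ and $\cN$. Every component of a composite of two copies of $(\mu,\mu,\mu)$ is $\mu\circ_1\mu=\mu\circ_2\mu$, and every component of its composite with $e$ is $\one$. The statement on $\eps$ is rule (i) for leg $0$.
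\end{proof}

We write $A:=\overline{R\cO}$ for the normalised cochain complex of $R\cO$. That of $R\cO\oplus\cN^*$ is then $A\oplus\bN{}^*$.

\subsection{Cyclically invariant cochains}

An element $a$ of arity $p$ in a cyclic operad is called \emph{cyclic} if $\tau a=(-1)^pa$. Each $\gvf\in\cO(p)$ has a unique cyclic lift $\hat\gvf\in R\cO(p)$ along $\eps$, namely $\hat\gvf_j=(-1)^{pj}\gvf$. The multiplication of $R\cO$ is $\hat\mu$.

\begin{lemma}\label{lift}
The map $\gvf\mapsto\hat\gvf$ is a morphism of dg Lie algebras $\bO\to A$ with values in $\ker\Delta$, and it induces a quasi-isomorphism of complexes $\bO\to A[[u]]$. Moreover, $u$ acts by zero on $H^\bullet(A[[u]])$, and
\[
(\eps,\eps\Delta)\colon H^k(A)\to H^k(\cO)\oplus H^{k-1}(\cO)
\]
is an isomorphism.
\end{lemma}

\begin{proof}
We recall why cyclic elements $a,c$ of arities $p,q$ have a cyclic bracket. Put $\sigma=(-1)^{p+q-1}\tau$. For $p,q\ge1$, the axioms \eqref{cycop} give
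\[
\sigma(a\{c\})-a\{c\}=-c\circ_qa-(-1)^{(p-1)(q-1)}a\circ_pc,
\]
which cancels in $\{a,c\}$ against the corresponding expression for $c\{a\}$. For $q=0$, the $p$ terms of $a\{c\}$ are permuted by $\sigma$, since $\sigma$ takes each term after the first to the preceding one and $\sigma^p=\id$. Thus $\eps$ is an isomorphism of dg Lie algebras from the cyclic elements of $R\cO$ onto $\cO$.

If $\gvf$ is normalised, so is $\hat\gvf$, as each component of $\hat\gvf\circ_ie$ is of the form $\pm\gvf\circ_ke$. Then $\tau\hat\gvf\circ_pe=0$, and hence $\Delta\hat\gvf=0$.

For any cocyclic module in characteristic zero, the cyclic cochains and the normalised $(b,B)$-complex both include quasi-isomorphically into the $(b,B)$-complex \cite[\S\S2.1, 2.4, 2.5]{Lo}. Since $\bO\to\cO$ is a quasi-isomorphism, so is $\bO\to A[[u]]$. Identify $H^\bullet(A[[u]])$ with $H^\bullet(\cO)$ in this way. Then $\eps\pi=\id$, so $\pi$ is injective, $u$ acts by zero, and \eqref{connes} breaks up into sequences
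\[
0\to H^k(\cO)\xrightarrow{\pi}H^k(A)\xrightarrow{\beta}H^{k-1}(\cO)\to0.
\]
These are split by $\eps$, and $\beta=\eps\pi\beta=\eps\Delta$.
\end{proof}

For a homogeneous operator $T$ on $\bN$, define its transpose on $\xi\in\bN{}^*(q)$ by $T^*\xi=(-1)^{|T|q}\xi\circ T$.

\begin{lemma}\label{formulae}
For $\gvf\in\bO$, $a\in A$ and $\xi\in\bN{}^*(q)$, one has
\begin{gather*}
\delta\xi=-b^*\xi,\qquad\Delta\xi=-B^*\xi,\qquad\{\hat\gvf,\xi\}=-L_\gvf^*\xi,\\
(-1)^{|a|q}\,\xi\smallsmile a=(\eps(a)\smallfrown\cdot\,)^*\xi.
\end{gather*}
\end{lemma}

\begin{proof}
Let $\gvf\in\cO(p)$ and $x\in\cN(n)$ with $n=p+q-1$. By \eqref{mixed} and the substitution $j=p-i$,
\begin{align*}
\langle\hat\gvf\{\xi\},x\rangle&=\sum_{i=1}^p(-1)^{(q-1)(i-1)+pi}\langle\xi,\gvf\bullet_0t^{p-i}x\rangle\\
&=-(-1)^{(p-1)q}\sum_{j=0}^{p-1}(-1)^{nj}\langle\xi,\gvf\bullet_0t^jx\rangle,\\
-(-1)^{(p-1)(q-1)}\langle\xi\{\hat\gvf\},x\rangle&=-(-1)^{(p-1)q}\sum_{i=1}^q(-1)^{(p-1)i}\langle\xi,\gvf\bullet_ix\rangle.
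\end{align*}
Adding these gives the third formula, and the case $\gvf=\mu$ gives the first. The second follows from \eqref{Delta}, because $\tau\xi\circ_qe=\xi\circ_0e$. For the last one, orienting the tree of $(\hat\mu\circ_2\xi)\circ_1a$ towards $\xi$ gives the value $\xi\circ_0(\mu\circ_2a_0)$.
\end{proof}

The following estimate will dispose of all higher homotopies at once. It concerns the chain operad $\cC$ of Theorem \ref{deligne}.

\begin{lemma}\label{estimate}
Let $\cP$ be a cyclic operad with multiplication, and let $a_1,\dots,a_n\in\bP$ be homogeneous elements, $r$ of which are cyclic. If $\gamma\in\cC(n)$ has degree $|\gamma|<1-2n+r$, then $\gamma(a_1,\dots,a_n)=0$.
\end{lemma}

\begin{proof}
By Theorem \ref{deligne}, the result is a linear combination of values of planar trees with at least one free leg. Their vertices are the $a_i$, some number $y$ of copies of $\mu$, and some number $z$ of copies of $e$. A copy of $e$ adjacent to a copy of $\mu$ can be deleted along with it. So we may assume that every $e$ is adjacent to some $a_i$. Comparing arities gives $|\gamma|=1-n+y-z$.

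As $a_i$ is normalised, the value vanishes if $e$ is attached to a leg of $a_i$ other than leg $0$. If $a_i$ is cyclic, it also vanishes when $e$ is attached to leg $0$. Here $a_i$ has positive arity, as otherwise there would be no free leg. A nonzero value therefore requires $z\le n-r$, and so $|\gamma|\ge1-2n+r$.
\end{proof}

\section{Homotopy pairs and their rectification}\label{pairs}

This section is independent of $\cO$ and $\cN$. Its purpose is to pass from $\cC$ to $\BV$ without altering the Lie brackets.

\subsection{Lie algebras with a circle action}

Let $\cQ$ be the dg operad freely generated by symmetric operations $\ell_{n,k}$ of arity $n$ and degree $3-2n-2k$, where $n\ge1$, $k\ge0$ and $(n,k)\neq(1,0)$. Its differential is determined by the following requirement: for a $\cQ$-algebra $X$, with $\ell_{1,0}:=\pl$, the operations $\ell_n=\sum_ku^k\ell_{n,k}$ satisfy \eqref{linf} on $X[[u]]$.

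The $\ell_{n,0}$ generate the operad $\cQ_0$ of $L_\infty$-algebras. The differential of $\ell_{n,k}$ only involves generators with smaller $n+k$. Hence $\cQ_0$ is cofibrant and $\cQ_0\to\cQ$ is a cofibration. The Lie algebra $X[[u]]$ of a dg BV algebra corresponds to the morphism
\[
s\colon\cQ\to\BV,\qquad\ell_{1,1}\mapsto\Delta,\quad\ell_{2,0}\mapsto\ell,
\]
which vanishes on the other generators.

\begin{lemma}\label{rigid}
Every morphism $\cQ_0\to\BV$ sending $\ell_{2,0}$ to $\ell$ is homotopic to $s|_{\cQ_0}$.
\end{lemma}

The proof is a computation in a free BV algebra, which we postpone to Appendix \ref{rigidproof}.

\begin{prop}\label{span}
There are a dg operad $\cF$, surjective quasi-isomorphisms $f\colon\cF\to\cC$ and $g\colon\cF\to\BV$ inducing the isomorphism $H(\cC)\cong\BV$ of Theorem \ref{deligne}, and a morphism $\kappa\colon\cQ\to\cF$ such that
\[
g\kappa=s,\qquad f\kappa(\ell_{2,0})=\ell,\qquad f\kappa(\ell_{n,0})=0\quad(n\ge3).
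\]
\end{prop}

\begin{proof}
By Theorem \ref{formal}, there are quasi-isomorphisms $f$ and $g$ with a common source $\cF$. After composing $g$ with an automorphism of $\BV$, they induce the required isomorphism. Factoring $(f,g)\colon\cF\to\cC\times\BV$ into a weak equivalence followed by a fibration, we may assume that $(f,g)$ is surjective.

As $\ell\in\cC(2)$ satisfies the Jacobi identity, there is a morphism $\gamma\colon\cQ_0\to\cC$ sending $\ell_{2,0}$ to $\ell$ and the other generators to zero. Lift it along $f$ to $\lambda\colon\cQ_0\to\cF$. Since $\BV$ has zero differential, $g\lambda(\ell_{2,0})=\ell$. By Lemma \ref{rigid}, $(f,g)\lambda$ is homotopic to $(\gamma,s|_{\cQ_0})$. The homotopy lifting property of the fibration $(f,g)$ then yields $\lambda'$ with $f\lambda'=\gamma$ and $g\lambda'=s|_{\cQ_0}$. Finally, $\cQ_0\to\cQ$ has the lifting property with respect to $g$, so $\lambda'$ extends to a lift $\kappa$ of $s$.
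\end{proof}

\begin{rem}\label{etwo}
We fix these data, and put $\cE:=f^{-1}(\cC_0)$. The surjection $\cE\to\cC_0$ has the acyclic kernel $\ker f$, so $\cE$ is a chain model of the little discs. By an \emph{$E_2$-algebra} we mean an $\cE$-algebra. The complex $\bO$ is one through $f$, and any dg BV algebra is one through $g$. Since $\kappa(\cQ_0)\subseteq\cE$, each $E_2$-algebra has an underlying $L_\infty$-algebra. In these two cases, it is exactly the usual dg Lie algebra.
\end{rem}

\subsection{Pairs}

Let $X$ be an algebra over a dg operad $\mathcal G$ with $\mathcal G(0)=0$. A \emph{module} over $X$ is a complex $Y$ with a $\mathcal G$-algebra structure on $X\oplus Y$ in which $X$ is a subalgebra and $Y$ a square-zero ideal. It is given by the operators $\gamma(x_1,\dots,x_{n-1},\cdot)\in\End(Y)$ for $\gamma\in\mathcal G(n)$. Since it is $\cN^*$ rather than $\cN$ that occurs in Proposition \ref{operad}, we need the opposite notion.

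\begin{dfn}
A \emph{$\mathcal G$-pair} $(X,Y)$ consists of a $\mathcal G$-algebra $X$, a complex $Y$, and operators $\rho(\gamma;x_1,\dots,x_{n-1})$ on $Y$ that satisfy the identities of a module in the opposite dg algebra $\End(Y)^\op$. Equivalently, $Y$ is a right dg module over the enveloping algebra of $X$.
\end{dfn}

Pairs are the algebras over a dg operad with two colours, whose nonzero components are copies of the $\mathcal G(n)$. A quasi-isomorphism of operads thus induces one of these coloured operads, and Theorem \ref{rectify} applies to pairs.

\begin{lemma}\label{liepair}
For a $\cQ$-pair $(X,Y)$, the operators $-\rho(\ell_{n,k};x_1,\dots,x_{n-1})$ make $Y$ a module over $X$.
\end{lemma}

\begin{proof}
Take the last argument in \eqref{linf} from $Y$, and regard the equation as an identity of operators on $Y$. Each term is linear in the operators, is the differential of one of them, or is a product of two. The products corresponding to the splittings $(I,J)$ and $(J,I)$ of the remaining arguments combine to a graded commutator. So the identities only involve the differential and the commutator of $\End(Y)$. Both are preserved by the map $\End(Y)^\op\to\End(Y)$, $T\mapsto-T$.
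\end{proof}

Thus $(X\oplus Y)[[u]]$ is an $L_\infty$-algebra, whose operations vanish when two arguments lie in $Y[[u]]$. Every cocycle $\zeta\in Y[[u]]$ of degree $2$ is therefore a Maurer-Cartan element. We denote by
\[
\fL(X,Y,\zeta)
\]
the twisted $L_\infty$-algebra, with the operations $\ell_n+\ell_{n+1}(\zeta,\dots)$. It has the subcomplex $Y[[u]]$ and the quotient $X[[u]]$, and neither is affected by the twist. Hence a quasi-isomorphism of $\cQ$-pairs that preserves the chosen cocycles induces a strict quasi-isomorphism between these $L_\infty$-algebras.

A $\BV$-pair is a $\cQ$-pair through $s$. It can, however, also be turned into a module in a second way, with no change of sign.

\begin{lemma}\label{bvpair}
For a $\BV$-pair $(W,K)$, the formulae
\[
w\cdot x:=\rho(\,\cdot\,;w)x,\qquad\Delta x:=\rho(\Delta)x,\qquad K\cdot K:=0
\]
make $W\oplus K$ a dg BV algebra. This identifies the category of $\BV$-pairs with that of dg BV algebras equipped with a module. The bracket \eqref{bv} of $W\oplus K$ satisfies
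\begin{equation}\label{twobrackets}
\ell(w,x)=-\rho(\ell;w)x-2\,\Delta(w)\cdot x\qquad(w\in W,\ x\in K).
\end{equation}
\end{lemma}

\begin{proof}
The failure of \eqref{bv} to be a derivation is a graded symmetric function of three arguments. So a module over $W$ is given by multiplication operators $i_w$ and an operator $\Delta$ with
\[
[\pl,i_w]=i_{\pl w},\quad i_wi_{w'}=i_{ww'},\quad[\pl,\Delta]=\Delta^2=0,\quad[[\Delta,i_w],i_{w'}]=i_{\ell(w,w')}.
\]
Since $W$ is commutative and a double commutator is the same in an algebra and in its opposite, these identities hold in $\End(K)$ if and only if they hold in $\End(K)^\op$. Finally, $\ell(w,\cdot)=[\Delta,i_w]-i_{\Delta w}$, while the same expression evaluated in $\End(K)^\op$ is $\rho(\ell;w)=-[\Delta,i_w]-i_{\Delta w}$.
\end{proof}

By \eqref{twobrackets}, the brackets of Lemmata \ref{liepair} and \ref{bvpair} differ in general, but they agree on $\ker\Delta$. Lemma \ref{weil} will allow us to work there.

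\section{Batalin-Vilkoviski\u\i\ algebras arising from opposite modules}\label{proof}

We now combine the two preceding sections. Let $\cO$, $\cN$ and $\zeta$ be as in \S\ref{prelim}.

\subsection{The pair of an opposite module}

By Proposition \ref{operad} and Theorem \ref{deligne}, $\bN{}^*$ is a module over the $\cC$-algebra $A$. In each arity, every operator of this module is a finite linear combination of composites of graftings and of $\tau$. It is therefore the transpose of an operator on $\cN$. The latter preserves the degenerate subspace, as its transpose preserves the annihilator $\bN{}^*$ of that subspace, and so it descends to $\bN$.

Since $\delta=-b^*$ on $\bN{}^*$, transposition is an injective morphism of dg algebras $\End(M)^\op\to\End(\bN{}^*)$. Hence $(A,M)$ is a $\cC$-pair. Lemma \ref{formulae} gives
\begin{equation}\label{rho}
\rho(\Delta)=-B,\qquad\rho(\ell;\hat\gvf)=-(-1)^{|\gvf|}L_\gvf,\qquad\rho(\smallsmile^\op;a)=\eps(a)\smallfrown\cdot\,.
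\end{equation}
Here $\smallsmile^\op\in\cC(2)$ is the opposite of the cup product, which is cohomologous to $\smallsmile$. Through $f$ and $f\kappa$, we regard $(A,M)$ also as an $\cF$-pair and as a $\cQ$-pair.

\begin{prop}\label{strict}
The differential of the subcomplex $M[[u]]$ of $(A\oplus M)[[u]]$ is $b+uB$, and
\[
\fD_\zeta\to\fL(A,M,\zeta),\qquad(\gvf,x)\mapsto(\hat\gvf,x),
\]
is a strict quasi-isomorphism of $L_\infty$-algebras.
\end{prop}

\begin{proof}
We apply Lemma \ref{estimate} to $R\cO\oplus\cN^*$ and to the elements $f\kappa(\ell_{n,k})$, which have degree $3-2n-2k$. For $k\ge2$, they act by zero. For $k=1$, they vanish as soon as one argument is of the form $\hat\gvf$. By transposition, the same holds for the operators $\rho$. The cycle $f\kappa(\ell_{1,1})$ differs from $\Delta$ by the boundary of an element of degree $-2$ in $\cC(1)$, which acts by zero by the same lemma. So $\ell_1$ is $\delta+u\Delta$ on $A[[u]]$ and, by \eqref{rho} and the sign in Lemma \ref{liepair}, it is $b+uB$ on $M[[u]]$.

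Now evaluate $\ell_n$, $n\ge2$, on arguments which are either of the form $\hat\gvf$ or in $M[[u]]$. If two of them are in $M[[u]]$, the result is zero. Otherwise at least one is some $\hat\gvf$, and only $\ell_{n,0}$ contributes. By Proposition \ref{span}, this is zero for $n\ge3$. For $n=2$, it is the bracket of $\fD_\zeta$, by Lemma \ref{lift} and \eqref{rho}. Since $\Delta\hat\gvf=0$, our map is a strict morphism before twisting, and hence also after twisting by $\zeta$. It is the identity on $M[[u]]$, and on the quotients it induces the quasi-isomorphism $\bO\to A[[u]]$ of Lemma \ref{lift}.
\end{proof}

\subsection{The Batalin-Vilkoviski\u\i\ model}

\begin{theorem}\label{main}
For any negative cyclic $d$-cycle $\zeta$ of $\cN$, there are a unital dg BV algebra $V$ and a morphism $\Phi\colon V\to\bO$ in the homotopy category of $E_2$-algebras with the following properties.
\begin{enumerate}
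\item There is an isomorphism $\fD_\zeta\simeq(V[[u]],\pl+u\Delta)$ in the homotopy category of dg Lie algebras. Under it, the projection $\fD_\zeta\to\bO$ becomes evaluation at $u=0$ followed by $\Phi$.
\item With $c(\gvf,\psi):=-B(\gvf\smallfrown\zeta_0)-\psi\smallfrown\zeta_0$, there is a long exact sequence
\begin{equation}\label{les}
\cdots\to H^k(V)\xrightarrow{(\Phi,\Phi\Delta)}H^k(\cO)\oplus H^{k-1}(\cO)\xrightarrow{c}H_{d+1-k}(\cN)\to H^{k+1}(V)\to\cdots.
\end{equation}
\item $\Phi$ is invertible if and only if $\zeta$ is nondegenerate. In this case, $(V,\pl,\Delta)$ is equivalent to the mixed complex $(N,b,-B)$, by an equivalence that induces $v\mapsto\Phi(v)\smallfrown\zeta_0$ on cohomology.
\end{enumerate}
\end{theorem}

\begin{proof}
We first construct a nonunital algebra $V_0$ with these properties.

\emph{Step 1: rectification.} By Theorem \ref{rectify}, there are quasi-isomorphisms of $\cF$-pairs
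\begin{equation}\label{zigpairs}
(A,M)\longleftarrow(A',M')\longrightarrow(W,K),
\end{equation}
where $(W,K)$ is a $\BV$-pair. We regard $W\oplus K$ as a dg BV algebra by Lemma \ref{bvpair}. Replacing it by $(W\oplus K)^\natural=W^\natural\oplus K^\natural$, we may assume by Lemma \ref{weil} that
\begin{equation}\label{inv}
W^\Delta\to(W[[u]],\pl+u\Delta),\qquad K^\Delta\to(K[[u]],\pl\pm u\Delta)
\end{equation}
are quasi-isomorphisms. The two signs are exchanged by $u\mapsto-u$. The one occurring in $\fL(W,K,\cdot)$ is the minus sign.

Choose a cocycle $\zeta'\in M'[[u]]$ whose image in $M[[u]]$ is cohomologous to $\zeta$. By Remark \ref{gauge}, we may assume that this image is $\zeta$. Let $\zeta''$ be the image of $\zeta'$ in $K[[u]]$. By \eqref{inv}, it is cohomologous to an element
\[
\omega\in K^2,\qquad\pl\omega=\Delta\omega=0.
\]
Setting $u=0$ shows that $[\omega]\in H^2(K)$ corresponds to $[\zeta_0]\in H^2(M)$.

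\emph{Step 2: twisting.} The operator $\ell(\omega,\cdot)$ is a derivation of degree $1$ of the algebra $W\oplus K$. It anticommutes with $\pl$ and $\Delta$, because $\pl\omega=\Delta\omega=0$. It squares to zero, because it has values in $K$ and vanishes on $K$. Hence
\[
V_0:=\big(W\oplus K,\ \pl+\ell(\omega,\cdot),\ \Delta\big)
\]
is a dg BV algebra, and $V_0\to W$ is a morphism of such. By Proposition \ref{operad}, $\eps\colon A\to\bO$ is a morphism of $\cC_0$-algebras. We define $\Phi$ by the zigzag of $E_2$-algebras
\[
V_0\longrightarrow W\xleftarrow{\ \sim\ }A'\xrightarrow{\ \sim\ }A\xrightarrow{\ \eps\ }\bO.
\]

\emph{Step 3: proof of} (i). As $g\kappa=s$, both $\fL(W,K,\zeta'')$ and $\fL(W,K,\omega)$ are dg Lie algebras, and they are isomorphic by Remark \ref{gauge}. By \eqref{twobrackets}, the brackets and the twisted differentials of $\fL(W,K,\omega)$ and of $V_0[[u]]$ agree on $V_0^\Delta=W^\Delta\oplus K^\Delta$. So this is a dg Lie subalgebra of both. Both inclusions are quasi-isomorphisms, by \eqref{inv} and the Five Lemma. With Proposition \ref{strict}, we obtain a chain of strict quasi-isomorphisms
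\[
\fD_\zeta\to\fL(A,M,\zeta)\leftarrow\fL(A',M',\zeta')\to\fL(W,K,\zeta'')\cong\fL(W,K,\omega)\leftarrow V_0^\Delta\to V_0[[u]].
\]
By Theorem \ref{rectify}, it defines an isomorphism in the homotopy category of dg Lie algebras. Setting $u=0$ and dropping the second summand maps each term strictly to $A$, $A'$ or $W$, compatibly with all arrows. Since $\eps\hat\gvf=\gvf$, the resulting map $\fD_\zeta\to A\to\bO$ is the projection. This proves (i).

\emph{Step 4: proof of} (ii). The connecting map of $0\to K\to V_0\to W\to0$ sends a class $w$ to
\[
\ell(\omega,w)=\ell(w,\omega)=\Delta(w\cdot\omega)-\Delta(w)\cdot\omega.
\]
On cohomology, \eqref{zigpairs} is an isomorphism of $\BV$-pairs. By \eqref{rho}, it turns $\Delta$ on $H^\bullet(K)$ into $-B$, and multiplication by the class corresponding to $a\in H^\bullet(A)$ into the cap product with $\eps(a)$. The connecting map thus becomes $a\mapsto c(\eps a,\eps\Delta a)$. Now \eqref{les} follows from Lemma \ref{lift} and $H^{k+1}(M)=H_{d+1-k}(\cN)$.

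\emph{Step 5: proof of} (iii). By \eqref{les}, $\Phi$ is bijective on cohomology if and only if, in all degrees, $c$ is onto and $\ker c$ projects bijectively to the first summand. This says that $c$ restricts to a bijection on the second summand, that is, that $\zeta$ is nondegenerate.

Next consider the $u$-linear map of degree $2$
\[
\Psi\colon V_0[[u]]\to(K[[u]],\pl+u\Delta),\qquad\Psi(w,x)=w\cdot\omega+ux,
\]
which is modelled on the comparison maps of \cite{TV,FK}. By \eqref{bvu} for the untwisted algebra $W\oplus K$,
\[
\pl_u\Psi(w,x)=(\pl_uw)\cdot\omega+u\big(\pl_ux+\ell(\omega,w)\big),
\]
so $\Psi$ is a chain map. Its reduction modulo $u$ induces $v\mapsto\Phi(v)\smallfrown\zeta_0$ on cohomology, which is bijective if $\zeta$ is nondegenerate. After the substitution $u\mapsto-u$, the zigzag \eqref{zigpairs} joins the target of $\Psi$ to $(M[[u]],b-uB)$. Since $N^k=M^{k+2}$, this proves (iii).

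\emph{Step 6: the unit.} The unit $[e]$ of $H^\bullet(A)\cong H^\bullet(W)$ acts as the identity on $H^\bullet(K)$, because $e\smallfrown x=x$. Also $c(e,0)=-[B\zeta_0]=[b\zeta_1]=0$, so this unit lifts to a cocycle $z$ of degree $0$ in $V_0$. By the Five Lemma, multiplication by $z$ is a quasi-isomorphism of $V_0$. Hence the map from $V_0$ to the unital dg algebra
\[
V:=(\K\oplus V_0)[z^{-1}]=\operatorname{colim}\big(V_0\xrightarrow{z}V_0\xrightarrow{z}\cdots\big)
\]
is a quasi-isomorphism. With $\Delta(1)=0$, the operator $\Delta$ is a differential operator of order at most two on $\K\oplus V_0$. Differential operators extend uniquely to localisations, without increase of order. So $\Delta$ extends to $V$, and $\Delta^2=[\pl,\Delta]=0$ persists by uniqueness. Thus $V_0\to V$ is a quasi-isomorphism of dg BV algebras, and (i)--(iii) carry over to $V$.
\end{proof}

\begin{rem}
Under duality, the BV operator on $H^\bullet(\cO)$ is defined by solving $\psi\smallfrown\zeta_0=-B(\gvf\smallfrown\zeta_0)$ for $\psi=\Delta\gvf$. In general, this equation only defines a relation between $\gvf$ and $\psi$. By \eqref{les}, one may think of $V$ as the derived graph of that relation.
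\end{rem}

\subsection{The differential graded case}

Let now the $\cO(n)$ and $\cN(n)$ be complexes, let all structure maps be chain maps, and let $\mu$ and $e$ be cycles of degree zero. We totalise $\bO$ and $A$ by products over the arities, and $\bN$ by direct sums. All formulae acquire the Koszul signs of the internal grading.

\begin{theorem}\label{dg}
Theorem \ref{main} holds in this setting.
\end{theorem}

\begin{proof}
The identities in \S\ref{cyclic} and those defining the action of $\cC$ are universal and multilinear, so they hold for complexes. The operations extend to the totalisations. Indeed, only finitely many arities of the inputs contribute to a given arity of the output in $A$, or act nontrivially on a given $\bN(n)$. In Lemma \ref{estimate}, only arities are counted.

The one remaining point is that the three quasi-isomorphisms quoted in the proof of Lemma \ref{lift} must survive totalisation by products. They are natural in a (co)simplicial or cocyclic vector space $Z$. Each term of their cones is a retract of a finite sum of evaluation functors. Such a cone is therefore $\operatorname{Hom}(P_\bullet,Z)$, for a complex $P_\bullet$ of projective objects which is bounded on the right. As the cone is acyclic for all $Z$, the complex $P_\bullet$ is exact, and hence contractible. So the cones have natural contractions. These commute with the internal differential, and thus contract the total complexes. The arguments of \S\ref{pairs} and of the present section now apply unchanged.
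\end{proof}

\begin{example}[Calabi-Yau algebras]
For an associative algebra $\Lambda$, take $\cO(n)=\operatorname{Hom}(\Lambda^{\otimes n},\Lambda)$ and $\cN(n)=\Lambda^{\otimes n+1}$. A Calabi-Yau structure is a nondegenerate $\zeta$, and $\fD_\zeta$ controls the deformations of $(\Lambda,\zeta)$ \cite[Prop.~5.5, Thm.~8.1]{TV}. By Theorem \ref{main}, these are governed by the quantum master equation
\[
\pl S+u\Delta S+\tfrac12\{S,S\}=0
\]
in a dg BV algebra modelling the Hochschild cochains. This is the noncommutative form of \eqref{commutative}. By Theorem \ref{dg}, a BV model of $\fD_\zeta$ also exists for any small dg category with any negative cyclic cycle.
\end{example}

\begin{example}[Hopf algebroids]
The theorem applies to the operads and cyclic opposite modules attached in \cite{Ko} to Hopf algebroids with coefficients. Whenever Poincar\'e duality holds, as in the examples of \cite[\S6]{FK}, it shows that the $E_2$-structure on the cochains extends, up to quasi-isomorphism, to a framed one.
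\end{example}

\section{Induced brackets on negative cyclic and cyclic homology}

In this section, we draw the consequences of Theorem \ref{main} for the higher brackets. Let $V$ be as in that theorem, and identify $H^\bullet(\fD_\zeta)$ with $H^\bullet(V[[u]])$.

\subsection{The bracket on negative cyclic homology}

Getzler \cite{Ge2} realised the gravity operad as the suboperad of the Gerstenhaber operad consisting of the operations that commute with $\Delta$. Thus $X^\Delta$ is a dg gravity algebra for every dg BV algebra $X$. The generating operations are $\Delta(z_1\cdots z_n)$, $n\ge2$, and the binary one is $\ell$.

\begin{theorem}\label{gravity}
For any $\zeta$, the dg Lie algebra $\fD_\zeta$ is quasi-isomorphic to the one underlying a dg gravity algebra, whose operations induce $\beta(\pi z_1\cdots\pi z_n)$ on cohomology. In particular,
\begin{equation}\label{bracket}
\{z,w\}=(-1)^{|z|}\beta(\pi z\cdot\pi w)\qquad\text{on }H^\bullet(\fD_\zeta).
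\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{weil}, we may replace $V$ by $V^\natural$, and then $V^\Delta\to V[[u]]$ is a quasi-isomorphism of dg Lie algebras. For cocycles $z_i\in V^\Delta$, the description of $\beta$ following \eqref{connes} gives $\beta[z_1\cdots z_n]=[\Delta(z_1\cdots z_n)]$.
\end{proof}

\begin{rem}
For nondegenerate $\zeta$, Theorem \ref{main}(iii) identifies Connes' sequence of $V$ with that of $(N,b,-B)$. It also identifies the product on $H^\bullet(V)$ with the cup product transported to $H_\bullet(\cN)$. Then \eqref{bracket} is the bracket on $HC^-_\bullet(\cN)$ of \cite[Cor.~C]{FK}, up to the overall sign coming from $-B$.
\end{rem}

\subsection{The string topology bracket}

The Chas-Sullivan-Menichi bracket is defined on the cohomology of $V((u))/uV[[u]]$. Let $j$ be the map induced by the inclusion of $V$ into this complex. For a class represented by $x\in V((u))$ with $\pl_ux=ua$, where $a\in V[[u]]$, let $\beta'x:=\pi a\in H^\bullet(V)$. In its symmetric form, the bracket is $j(\beta'x\cdot\beta'y)$; compare \cite[Thm.~D]{FK}.

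\begin{theorem}\label{fibre}
The dg Lie algebra $V((u))$ is homotopy abelian, and $H^k(V((u)))\cong HC^{\rm per}_{d-k}(\cN)$. The homotopy fibre $\fS$ of $\fD_\zeta\simeq V[[u]]\to V((u))$ satisfies
\[
H^k(\fS)\cong H^{k+1}\big(V((u))/uV[[u]]\big),\qquad\ell(x,y)=j(\beta'x\cdot\beta'y).
\]
If $\zeta$ is nondegenerate, then $H^k(\fS)\cong HC_{d-k-1}(\cN)$.
\end{theorem}

\begin{proof}
The first claim is the familiar exponential argument; compare \cite{Te,KKP}. For $x$ of degree $2$, with coefficients in any nilpotent graded commutative algebra, \eqref{bvu} gives
\[
\pl_u\big(u(e^{x/u}-1)\big)=e^{x/u}\big(\pl_ux+\tfrac12\ell(x,x)\big).
\]
By polarisation, the maps $u^{1-n}x_1\cdots x_n$ form an $L_\infty$-isomorphism from $V((u))$ to the same complex with zero bracket.

In the notation of \S\ref{proof}, $W((u))$ is acyclic, as $u$ acts by zero on $H^\bullet(W[[u]])$ by Lemma \ref{lift}. So $V((u))$ is quasi-isomorphic to $K((u))$, which computes periodic cyclic homology.

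A model of the homotopy fibre is
\[
\fS=\{\sigma\in\K[t,dt]\otimes V((u))\mid\sigma(0)=0,\ \sigma(1)\in V[[u]]\},
\]
and $u\int_0^1$ induces the stated isomorphism on cohomology. Let $\pl_ux=ua$ and $\pl_uy=ua'$ with $a,a'\in V[[u]]$. The class of $x$ corresponds to the cocycle $\sigma_x=ta+dt\,u^{-1}x$, and
\[
u\int_0^1\ell(\sigma_x,\sigma_y)=\tfrac12\big((-1)^{|x|}\ell(a,y)-\ell(x,a')\big).
\]
On the other hand,
\[
\pl_u\big(u^{-1}\ell(x,y)\big)=-\ell(a,y)-(-1)^{|x|}\ell(x,a'),\qquad\pl_u(u^{-1}xa')=aa'+\ell(x,a').
\]
So the integral is cohomologous to $-\ell(x,a')$, and hence to $aa'$. Modulo $uV[[u]]$, this represents $j(\beta'x\cdot\beta'y)$. The last claim follows from Theorem \ref{main}(iii).
\end{proof}

\begin{cor}\label{btt}
If $\zeta$ is nondegenerate and $HC^-_\bullet(\cN)\to H_\bullet(\cN)$ is surjective, then $\fD_\zeta$ and $\bO$ are homotopy abelian.
\end{cor}

\begin{proof}
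By Theorem \ref{main}, it suffices to recall from \cite{Te,KKP} why $V[[u]]$ and $V$ are homotopy abelian for any dg BV algebra for which $\pi$ is surjective. In that case $u$ is injective on $H^\bullet(V[[u]])$ by \eqref{connes}, so $V[[u]]\to V((u))$ is injective on cohomology. By \cite[\S4.2]{KKP}, a dg Lie algebra is homotopy abelian if it maps to a homotopy abelian one injectively on cohomology, or if it receives a map from one which is surjective on cohomology. Apply this to $V[[u]]\to V((u))$ and then to $V[[u]]\to V$.
\end{proof}

\section{Brackets for abstract Cartan calculi}\label{abstract}

We finally show that the axioms of \cite[\S3]{FK}, which suffice for \eqref{string}, do not suffice on the level of chains. In this section, we use the grading of that article, so Lie brackets have degree zero.

A homotopy Cartan-Gerstenhaber calculus consists of a dg Lie algebra $(\g,\delta)$, a dg algebra structure $\smallsmile$ on $\g[-1]$, a mixed complex $(M,b,B)$, and operators $\iota_f$, $\mathcal L_f$, $\mathcal S_f$ and $\cT(f,g)$ on $M$. Here $\iota_f$ has degree $|f|+1$ and $\cT(f,g)$ has degree $|f|+|g|$. If $b$, $B$, $\mathcal L$ and $\mathcal S$ vanish, the axioms reduce to
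\begin{equation}\label{axioms}
\iota_1=\id,\quad\iota_{\delta f}=0,\quad\iota_{f\smallsmile g}=\iota_f\iota_g,\quad\iota_{\{f,g\}}=\cT(\delta f,g)+(-1)^{|f|}\cT(f,\delta g).
\end{equation}
A duality (or Palladio) cocycle is then an element $\zeta\in M^{-1}$ for which $f\mapsto\iota_f\zeta$ is a quasi-isomorphism. The associated dg Lie algebra is the product of $\g$ with the abelian algebra $M[[u]][-2]$.

\begin{theorem}\label{counter}
There is such a calculus with a duality cocycle, with $\dim\g=5$ and $\dim M=3$, whose dg Lie algebra is not quasi-isomorphic to $V[[u]][1]$ for any dg BV algebra $V$ that is equivalent to $M[-1]$ as a mixed complex.
\end{theorem}

\begin{proof}
Let $\g$ have the basis $1,x,y,z,w$ in the degrees $-1,1,1,2,2$. The nonzero values of the differential and the bracket on this basis are
\[
\delta y=z,\qquad\{x,x\}=2z,\qquad\{x,y\}=\{y,x\}=w.
\]
The Jacobi and Leibniz identities hold because $1$ is central and $\g^k=0$ for $k\ge3$. Let $1$ be the unit for $\smallsmile$, and let all other products of basis vectors vanish.

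Let $M$ have the basis $\zeta,\bar x,\bar w$ in the degrees $-1,1,2$. Put $\iota_1=\id$, $\iota_x\zeta=\bar x$ and $\iota_w\zeta=\bar w$, with all other values zero. Put $\cT(z,x)=\iota_w=-\cT(x,z)$, and let $\cT$ vanish on the other pairs of basis vectors. The first three identities in \eqref{axioms} are clear. In the last one, both sides are $\iota_w$ for the pairs $(x,y)$ and $(y,x)$, and zero for all other pairs. Since $H^\bullet(\g)$ has the basis $1,x,w$, the element $\zeta$ is a duality cocycle.

The Maurer-Cartan equation for $\alpha x+\alpha'y$ reads $\alpha'+\alpha^2=0=\alpha\alpha'$, and so it forces $\alpha^3=0$. The first order solution $tx$ therefore does not extend over $\K[t]/(t^4)$. Hence $\g\times M[[u]][-2]$ is not homotopy abelian. On the other hand, $\pi$ is surjective for any $V$ equivalent to $M[-1]$, because $b=B=0$. So $V[[u]]$ is homotopy abelian, by the proof of Corollary \ref{btt}.
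\end{proof}

\appendix

\section{Operadic definitions and results}\label{basics}

\subsection{Operads and cyclic operads with multiplication}\label{basicsone}

An \emph{operad with multiplication} is a nonsymmetric operad $\cO=\{\cO(p)\}_{p\ge0}$ of vector spaces with identity $\one$, together with $\mu\in\cO(2)$ and $e\in\cO(0)$ such that $\mu\circ_1\mu=\mu\circ_2\mu$ and $\mu\circ_1e=\mu\circ_2e=\one$. We place $\cO(p)$ in degree $p$. For $\gvf\in\cO(p)$ and $\psi\in\cO(q)$, put
\begin{gather*}
\gvf\{\psi\}=\sum_{i=1}^p(-1)^{(q-1)(i-1)}\gvf\circ_i\psi,\qquad\{\gvf,\psi\}=\gvf\{\psi\}-(-1)^{(p-1)(q-1)}\psi\{\gvf\},\\
\delta=\{\mu,\cdot\},\qquad\psi\smallsmile\gvf=(\mu\circ_2\psi)\circ_1\gvf.
\end{gather*}
The \emph{normalised} elements, those with $\gvf\circ_ie=0$ for $1\le i\le p$, form a quasi-isomorphic subcomplex $\bO$ which is closed under these operations. Its cohomology is $H^\bullet(\cO)$.

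A \emph{cyclic operad} $\cP$ carries maps $\tau\colon\cP(p)\to\cP(p)$ with $\tau^{p+1}=\id$ and $\tau\one=\one$, such that
\begin{equation}\label{cycop}
\tau(a\circ_ic)=\tau a\circ_{i-1}c\quad(2\le i\le p),\qquad\tau(a\circ_1c)=\tau c\circ_q\tau a\quad(p,q\ge1)
\end{equation}
for $a\in\cP(p)$ and $c\in\cP(q)$. Picture $a$ as a vertex with legs numbered by $\Z/(p+1)$. Then $\tau$ renumbers leg $j$ as $j-1$, and $a\circ_ic$ joins leg $i$ of $a$ to leg $0$ of $c$. The axioms say that a labelled planar tree with at least one free leg has a value which is independent of the order of the compositions and compatible with renumbering.

For a \emph{cyclic operad with multiplication}, one also requires $\tau\mu=\mu$. Then $(\bP,\delta,\Delta)$ is a mixed complex \cite{Me}, with Connes' operator
\begin{equation}\label{Delta}
\Delta a=(-1)^{p-1}\sum_{j=0}^{p-1}(-1)^{(p-1)j}\tau^j(\tau a\circ_pe),\qquad a\in\bP(p).
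\end{equation}

\subsection{Chain models}

The dg operads in this subsection and in \S\ref{pairs} are symmetric and vanish in arity zero. They form a model category whose weak equivalences are the quasi-isomorphisms and whose fibrations are the surjections \cite{BM}.

Let $\cC$ be the operad of cellular chains on normalised cacti, and $\cC_0$ the suboperad of spineless ones. The following form of the cyclic Deligne conjecture is due to Kaufmann \cite{Ka} for Frobenius algebras. For cyclic operads, see \cite[Thm.~B]{Wa} and \cite{Wa2}, and compare \cite[\S4]{BB}.

\begin{theorem}\label{deligne}
The operads $\cC$ and $\cC_0$ are quasi-isomorphic to the chains on the framed and the unframed little discs, respectively. The complex $(\bP,\delta)$ of any cyclic operad with multiplication is a $\cC$-algebra, with the following properties.
\begin{enumerate}
\item On arguments of given arities, each element of $\cC$ acts by a universal finite linear combination of expressions formed by means of the $\circ_i$ and $\tau$ from $\mu$, $e$ and the arguments, each argument being used once.
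\item The suboperad $\cC_0$ acts through the cup product and the braces. This action is defined, and natural, for all operads with multiplication.
\item There are cycles $\smallsmile,\ell\in\cC_0(2)$ and $\Delta\in\cC(1)$ which act by the operations of the same names. The element $\ell$ is symmetric and satisfies the Jacobi identity. There is an isomorphism $\BV\cong H(\cC)$ sending the product, $\ell$ and $\Delta$ to the classes of these cycles.
\end{enumerate}
\end{theorem}

Sign conventions vary in the literature. Once $\delta$, $\smallsmile$ and $\ell$ are fixed as above, only the overall sign of $\Delta$ remains. It is determined by testing \eqref{bv} on a central element $z$ and a derivation $D$ of a symmetric Frobenius algebra. With \eqref{Delta}, both sides equal $-D(z)$.

\begin{theorem}[\cite{Se,GS}]\label{formal}
In characteristic zero, the chain operad of the framed little discs is joined to its homology $\BV$ by a zigzag of quasi-isomorphisms.
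\end{theorem}

\begin{theorem}[{\cite[\S2]{Hi}}]\label{rectify}
In characteristic zero, a quasi-isomorphism $\mathcal G\to\mathcal G'$ of dg operads with the same set of colours induces a Quillen equivalence between their categories of algebras. In particular, for every $\mathcal G$-algebra $X$ there are quasi-isomorphisms of $\mathcal G$-algebras $X\leftarrow X'\to X''$, where $X''$ is a $\mathcal G'$-algebra.
\end{theorem}

\section{Proof of Lemma \ref{rigid}}\label{rigidproof}

The cohomology computed here also occurs in the study of the twisted BV operad by Dotsenko, Shadrin and Vallette \cite[\S6.4]{DSV}. We include a direct argument. Lie algebras carry their usual grading in this appendix.

\begin{proof}[Proof of Lemma \ref{rigid}]
Morphisms $\cQ_0\to\BV$ are the Maurer-Cartan elements of the convolution Lie algebra
\[
\mathfrak k=\prod_{n\ge2}\BV(n)^{S_n}[2-2n],
\]
which is complete and has zero differential \cite[\S\S6.4, 6.5]{LV}. Let $F=\bigoplus_{n\ge1}F_n$ be the free nonunital BV algebra on a generator $a$ of degree $2$, graded by weight. The map $\gamma\mapsto\gamma(a,\dots,a)/n!$ identifies $\BV(n)^{S_n}$ with $F_n$. An element $q\in F$ determines a derivation $\theta_q$ of the BV algebra $F$ with $\theta_qa=q$. Up to sign, the bracket of $\mathfrak k$ is the commutator of these derivations.

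The morphism $s|_{\cQ_0}$ corresponds to the derivation $\theta$ with $\theta a=\frac12\{a,a\}$, and $[\theta,\theta_q]a=\theta q-\{a,q\}$. So the bracket with $s|_{\cQ_0}$ is, up to sign, the differential
\[
D=\{a,\cdot\}-\theta\colon F_n\to F_{n+1}.
\]
It is a derivation of the product and of the bracket. For $c:=\Delta a$, we have $\theta c=-\frac12\Delta\{a,a\}=\{a,c\}$. Therefore
\[
Da=\tfrac12\{a,a\},\qquad Dc=0.
\]

As a Gerstenhaber algebra, $F$ is free on $a$ and $c$ \cite{Ge1}. Thus $F=S^{\ge1}(\mathfrak f[-1])$, where $\mathfrak f$ is the free graded Lie algebra on $a$ in degree $1$ and $c$ in degree $0$. Its enveloping algebra is the tensor algebra $T(a,c)$, with $Da=a^2$ and $Dc=0$. Cutting words at the letters $c$ identifies this complex with $\bigoplus_{k\ge0}T(a)^{\otimes k+1}$. Since $H(T(a))=\K$, its cohomology is $\K[c]$. By the Poincar\'e-Birkhoff-Witt theorem, $\mathfrak f$ is a direct summand of this complex, compatibly with the numbers of letters $a$ and $c$. Hence $H(\mathfrak f)=\K c$. As $c$ is odd in $F$, the K\"unneth formula gives $H(F,D)=\K c$. In particular, $D$ is exact in all weights $n\ge2$.

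Now let $\lambda=\lambda_2+\lambda_n+\lambda_{n+1}+\cdots$ be a Maurer-Cartan element with $\lambda_2=s|_{\cQ_0}$ and $n\ge3$, where subscripts denote arities. The Maurer-Cartan equation gives $[\lambda_2,\lambda_n]=0$. So $\lambda_n=[\lambda_2,h]$ for some $h$ of degree $0$ and arity $n-1\ge2$. Then $e^{\operatorname{ad}h}\lambda$ agrees with $\lambda_2$ up to arity $n$. Iterating this, we find by completeness an element $h\in\mathfrak k^0$ with $e^{\operatorname{ad}h}\lambda=\lambda_2$. The Maurer-Cartan element $e^{t\operatorname{ad}h}\lambda-dt\,h$ is polynomial in $t$ in each arity. It defines a morphism $\cQ_0\to\K[t,dt]\otimes\BV$, which is the required homotopy.
\end{proof}

\end{document}
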